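\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rmk}[theorem]{Remarks}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\a{\mathsf{a}}
\def\p{\mathsf{p}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title[SDF and WF for Reifenberg flat sets]{The surface diffusion and the Willmore flow for Reifenberg flat sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the surface diffusion flow and the Willmore flow are well--posed for all closed sets that are Reifenberg flat with a small constant. Such a set may be non--compact, need not be a graph at any scale, and may be a fractal. The solution is smooth for positive times and depends H\"older continuously on the initial set in the Hausdorff distance. Flatness is also necessary for the curvature bound that the solution satisfies. It follows that both flows generate a semiflow of $C^1$ height functions over a uniformly regular hypersurface, and that spheres are stable under flat perturbations. The smallness of the constant cannot be dropped: for each flow we construct a Lipschitz graph for which well--posedness fails in the class of embedded solutions.
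\end{abstract}
\maketitle

\section{Introduction}

The surface diffusion flow and the Willmore flow move a hypersurface $\Gamma(t)$ in $\R^{m+1}$ with the normal velocity
\begin{equation}\label{flow}
V=-\Delta_{\Gamma(t)}H+q .
\end{equation}
For the surface diffusion flow $m\ge1$ and $q=0$. For the Willmore flow $m=2$ and $q=-2H(H^2-K)$. Here $H$ is the average of the principal curvatures and $K$ is the Gauss curvature. Both equations are parabolic of fourth order and invariant under the scaling $(x,t)\mapsto(\lambda x,\lambda^4t)$. We ask how rough the initial surface may be.

For the theory of compact hypersurfaces we refer to \cite{EMS98,EM10,KS01,KS02,Sim01}, and for complete surfaces of bounded geometry to \cite{Li22}. LeCrone, Shao and Simonett \cite{LSS} proved well--posedness for normal graphs of class $C^{1+\alpha}$ over a uniformly regular reference hypersurface, and stability of spheres in that topology. Scale invariant results are known for entire graphs. Koch and Lamm \cite{KL12} treated functions with a small Lipschitz constant. Chen, Hu and Nguyen \cite{CHN24} treated Lipschitz functions that are close to their mollifications in the Lipschitz norm. A weak theory for the Willmore flow of immersed spheres with small energy is developed in \cite{PR22}. In all of these results the initial surface has locally finite area and comes with a parameterization.

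In this paper the initial datum is just a closed set $\Gamma_0$. We assume that it is $(\eps,R)$--flat in the sense of Reifenberg \cite{Rei60}: in every ball of radius $r\le R$ centered on it, $\Gamma_0$ is within distance $\eps r$ of a hyperplane. The hyperplanes may turn without bound as $r\to0$. For small $\eps$ this class contains all $C^1$ hypersurfaces that are compact or suitably uniform, as well as nowhere differentiable graphs and sets of Hausdorff dimension larger than $m$.

Our main result, Theorem~\ref{thm:main}, states that there is a constant $\eps_0=\eps_0(m)>0$ such that both flows are well--posed for $(\eps_0,R)$--flat sets. The solution exists at least up to the time $(\eps_0R)^4$, and its curvature is bounded by a small multiple of $t^{-1/4}$. It is unique among solutions that remain flat, and it depends H\"older continuously on $\Gamma_0$ in the Hausdorff distance. Conversely, if the tubular neighborhood of a solution has a radius that is a large multiple of $t^{1/4}$, then its initial set is flat. So the hypothesis is necessary for the conclusion, up to the value of the constants.

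In the setting of \cite{LSS} we obtain well--posedness at the endpoint $\alpha=0$, see Theorem~\ref{thm:C1}. Theorem~\ref{thm:sphere} gives convergence to a round sphere for flat sets that are close to a sphere in the Hausdorff distance.

One would like to go further and admit every Lipschitz hypersurface, as is possible for the mean curvature flow. Theorem~\ref{thm:ill} shows that this cannot be done. There is a Lipschitz graph that admits no embedded classical solution with the scale invariant bound, whatever the constant in that bound. If the bound is not imposed, then this graph has either no such solution or infinitely many. The theorem makes no claim about immersed or weak solutions.

The work closest to ours is that of Hershkovits \cite{Her17}, who solved the mean curvature flow for compact Reifenberg flat sets. We follow his plan: smooth the set at a small scale, prove curvature bounds that do not depend on that scale, and estimate the separation of two solutions. His proofs use the maximum principle and barriers, which are not available for \eqref{flow}. We use instead one linear estimate, proved by a compactness argument in the spirit of \cite{Si97}. To the best of our knowledge, fourth--order flows have not been solved for Reifenberg flat data before.

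The counterexample starts from a smooth periodic graph whose evolution cannot remain embedded and smooth. It is known that these flows can destroy embeddedness \cite{Bla10,GI98} and the graph property \cite{EMP01,MR25}, and pinch--off of closed surfaces under surface diffusion was recently proved in \cite{Whe26}. We need a breakdown that starts from a graph. Our example is suggested by the retraction of thin solid films \cite{WVMD00}. Its analysis compares dissipation with the distance traveled, as in \cite{KO02}.

\medskip\noindent The paper is organized as follows.
Section~\ref{sec:prelim} defines solutions and collects their local estimates. Section~\ref{sec:flat} introduces flat sets and their smooth approximations. In Section~\ref{sec:main} we prove well--posedness for both flows at once, and we apply it to $C^1$ height functions and to spheres. Section~\ref{sec:lip} contains the counterexample. An appendix records some properties of normal graphs.

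\medskip\noindent\textbf{Notation:}
A \emph{hypersurface} is a nonempty smooth embedded hypersurface without boundary that is a closed subset of $\R^{m+1}$. It need not be compact or connected. Its unit normal and Weingarten tensor are $\nu_\Gamma$ and $L_\Gamma$. We write $d_H$ for the Hausdorff distance, $\B(x,r)$ for open balls in $\R^{m+1}$, and $\B^m_r$ for the open ball about $0$ in $\R^m$. We put $Z_r:=\B^m_r\times(-r,r)$. As in \cite{LSS}, $BC^k(\Sigma)$ carries the norm $\|\cdot\|_{k,\infty}$, and $bc^s(\Sigma)$ is the closure of $BC^\infty(\Sigma)$ in $BC^s(\Sigma)$. Thus $bc^1(\Sigma)$ consists of the functions that are bounded and uniformly continuous together with their gradient. Constants depend only on $m$ unless we indicate otherwise, and $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypersurfaces with a uniform tubular neighborhood}
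For distinct points $x,y$ of a hypersurface $\Gamma$ let
\[
Q(x,y):=\frac{2|(\nu_\Gamma(x)|y-x)|}{|y-x|^2},\qquad
\kappa(x,\Gamma):=\sup_{y}Q(x,y),\qquad \kappa(\Gamma):=\sup_x\kappa(x,\Gamma).
\]
The inequality $\kappa(\Gamma)\le1/\a$ is the uniform ball condition of radius $\a$. It is equivalent to the existence of a tubular neighborhood of radius $\a$, and it implies $|L_\Gamma|\le1/\a$, see \cite[Remarks~3.1]{LSS}. We always have $Q(x,y)\le2/|y-x|$. By Taylor's formula,
\begin{equation}\label{Qgraph}
Q(x,y)\le\|D^2u\|_\infty
\end{equation}
if $x$ and $y$ lie on a part of $\Gamma$ that is the graph of $u$ over a convex set.

There is a constant $c_0\in(0,1)$ with the following property.
\begin{itemize}
\item[(G)] Let $\kappa(\Gamma)\le\kappa$, $x\in\Gamma$ and $r\le c_0/\kappa$. In coordinates centered at $x$ with $T_x\Gamma=\R^m\times\{0\}$, the set $\Gamma\cap Z_r$ is the graph of a function $u$ on $\B^m_r$, and
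\[
|u(y)|\le\kappa|y|^2,\qquad |Du(y)|\le2\kappa|y|,\qquad |D^2u(y)|\le2\kappa .
\]
\end{itemize}
Indeed, the curvature bound yields such a graph. A second point of $\Gamma\cap Z_r$ on the same vertical line would give $Q>\kappa$.

We call $\Sigma$ a \emph{(URT)--hypersurface} if $\kappa(\Sigma)<\infty$ and all covariant derivatives of $L_\Sigma$ are bounded. The charts in (G) show that $\Sigma$ is then uniformly regular and has a tubular neighborhood, as required in \cite{LSS}. We list the bounds for $\nabla^kL_\Sigma$ explicitly because they are used there to control the coefficients of the equation.

If $\Sigma$ has a tubular neighborhood of radius $\a$ and $\|\rho\|_\infty<\a$, we set $\Psi_\rho(\p):=\p+\rho(\p)\nu_\Sigma(\p)$ and $\Gamma_\rho:=\Psi_\rho(\Sigma)$. For $\Gamma(t)=\Gamma_{\rho(t)}$, equation \eqref{flow} becomes
\begin{equation}\label{height}
\partial_t\rho=\big(1+|(I-\rho L_\Sigma)^{-1}\nabla_\Sigma\rho|^2\big)^{1/2}\,\Psi_\rho^*(-\Delta_{\Gamma_\rho}H+q),\qquad\rho(0)=\rho_0 .
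\end{equation}

\begin{theorem}[{\cite[Theorems 2.4, 4.3 and 5.1]{LSS}}]\label{thm:LSS}
Let $\Sigma$ be a (URT)--hypersurface and $\alpha\in(0,1)$. For each $\rho_0\in bc^{1+\alpha}(\Sigma)$ with $\|\rho_0\|_\infty<\a$, problem \eqref{height} has a unique maximal solution
\[
\rho\in C([0,T),bc^{1+\alpha})\cap C((0,T),bc^{4+\alpha})\cap C^1((0,T),bc^\alpha)
\]
with $t^{3/4}(\|\rho(t)\|_{4+\alpha,\infty}+\|\partial_t\rho(t)\|_{\alpha,\infty})\to0$ as $t\to0$. It is smooth for $t>0$, and analytic if $\Sigma$ is $C^\omega$--uniformly regular. These solutions form a continuous semiflow. In particular, $T$ is bounded below on a neighborhood of each $\rho_0$.
\end{theorem}

\subsection{Regular solutions}
For the graph of a function $u(y,t)$, put $v=(1+|Du|^2)^{1/2}$ and $g^{ij}=\delta^{ij}-\partial_iu\,\partial_ju/v^2$. Then \eqref{flow} reads
\begin{equation}\label{graph}
\partial_tu=-\partial_i(vg^{ij}\partial_jH)+vq,\qquad H=\frac{g^{ij}\partial_i\partial_ju}{mv}.
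\end{equation}

A family of hypersurfaces $\Gamma(t)$, with $t$ in an open interval $I$, is a \emph{regular solution} if the following three conditions hold.
\begin{itemize}
\item[(S1)] The track $\{(x,t):x\in\Gamma(t)\}$ is relatively closed in $\R^{m+1}\times I$.
\item[(S2)] Near each of its points, the track is in suitable Euclidean coordinates the graph of a smooth solution of \eqref{graph}.
\item[(S3)] $\kappa(\Gamma(t))$ is bounded on compact subintervals of $I$.
\end{itemize}
If $I=(0,T)$ and $d_H(\Gamma(t),\Gamma_0)\to0$ as $t\to0$ for a closed set $\Gamma_0$, we call $\Gamma_0$ the \emph{initial set} of the solution.

Expanding \eqref{graph} gives
\[
\partial_tu+\tfrac1m\Delta^2u=a(Du)D^4u+b(Du)(D^2u,D^3u)+c(Du)(D^2u,D^2u,D^2u),
\]
where $a,b,c$ are smooth and $a(0)=0$. We are therefore led to linear equations
\begin{equation}\label{lin}
\partial_tw+\tfrac1m\Delta^2w=\sum_{|\beta|\le4}b_\beta\,\partial^\beta w .
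\end{equation}
If $|Du|+|D^2u|\le\delta\le1$, then $w=u$ solves \eqref{lin} with $|b_\beta|\le C\delta$. If the spatial derivatives of orders one to four of two solutions are bounded by $\delta\le1$, then their difference also solves \eqref{lin} with $|b_\beta|\le C\delta$.

\subsection{A linear estimate}
We use the interior $L_p$ and Schauder estimates for parabolic equations of higher order \cite{Sol65}. Fix $p>m+4$. There is $\delta_0>0$ such that smooth solutions of \eqref{lin} with $|b_\beta|\le\delta_0$ on a cylinder $\mathcal Q$ satisfy
\begin{equation}\label{Lp}
\|w\|_{W^{4,1}_p(\mathcal Q')}\le C(\mathcal Q,\mathcal Q')\|w\|_{L_\infty(\mathcal Q)} .
\end{equation}
Here $\mathcal Q'\subset\mathcal Q$ is any cylinder at positive distance from the parabolic boundary of $\mathcal Q$. This follows from the constant coefficient estimate by absorbing the right side of \eqref{lin}. By the choice of $p$, the left side of \eqref{Lp} controls a H\"older norm of $w,\dots,D^3w$, up to the final time.

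\begin{lemma}\label{lem:lin}
Let $\theta,\sigma\in(0,1)$. There is $\Lambda\ge2/\sigma$ with the following property. Let $w$ be a smooth solution of \eqref{lin} on $\B^m_\Lambda\times[1/\Lambda,1]$ with $|b_\beta|\le1/\Lambda$ and $|w|\le At^\theta$. Then
\[
|w|+|D^2w|\le\sigma A\quad\text{on }\B^m_{1/\sigma}\times\{1\}.
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $w_j$ with $A=1$ and $\Lambda_j\to\infty$. By \eqref{Lp}, a subsequence converges together with two spatial derivatives, locally uniformly on $\R^m\times(0,1]$. The limit $w$ satisfies $w(\cdot,1)\not\equiv0$ and $|w|\le t^\theta$, and it solves $\partial_tw+\frac1m\Delta^2w=0$ in the sense of distributions.

Let $\Phi_t$ be the fundamental solution of this equation. It is a Schwartz function, and $\|\Phi_t\|_{L_1}$ does not depend on $t$. Since $w$ is bounded, testing the equation with solutions of the adjoint equation gives $w(\cdot,1)=\Phi_{1-s}*w(\cdot,s)$ for $0<s<1$. Hence $|w(\cdot,1)|\le Cs^\theta$. Letting $s\to0$ gives a contradiction.
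\end{proof}

\subsection{Local regularity and compactness}

\begin{lemma}\label{lem:graph}
Let $\Lambda\ge2$ and $J=[1/(2\Lambda),1]$. There is $\eta_\Lambda>0$ with the following property. Suppose that a regular solution satisfies $\kappa(\Gamma(t))\le\eta\le\eta_\Lambda$ for $t\in J$. Suppose also that the disk $\B^m_1\times\{0\}$ lies within distance $\eta$ of $\Gamma(t_0)$ for some $t_0\in J$.

Then $\Gamma(t)\cap Z_{2\Lambda}$ is the graph of a function $u(\cdot,t)$ on $\B^m_{2\Lambda}$ for every $t\in J$. Moreover, $|u|+|Du|+|D^2u|\le C(\Lambda)\eta$, and
\[
\|u\|_{C^k(\B^m_\Lambda\times[1/\Lambda,1])}\le C(k,\Lambda)\eta\qquad\text{for all }k.
\]
\end{lemma}
\begin{proof}
Let $d(t)$ be the supremum of $\dist(\cdot,\Gamma(t))$ over the disk. It is continuous by (S1) and (S2).

Suppose that $\max\{d(t),\eta\}\le\delta\le\delta_\Lambda$, where $\delta_\Lambda$ is small. We apply (G) at a point of $\Gamma(t)$ nearest to $0$. The tangent plane there makes an angle of at most $C\delta$ with the disk. Hence $\Gamma(t)\cap Z_{2\Lambda}$ is a graph with
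\begin{equation}\label{static}
|u|+|Du|\le C(\Lambda)\delta\le1,\qquad|D^2u|\le C\eta .
\end{equation}

Let $J'$ be the component of $\{t\in J:d(t)\le\delta_\Lambda\}$ that contains $t_0$. Let $\psi$ be a radial mollifier supported in $\B^m_1$. We convolve \eqref{graph} with $\psi$ and move both derivatives off $H$ by integrating by parts. By \eqref{static}, this gives $|\partial_t(\psi*u)|\le C\eta$ on $\B^m_1\times J'$. Since $\psi$ is even, we also have $|u-\psi*u|\le C\eta$ there. At the time $t_0$ we may take $\delta=\eta$ in \eqref{static}. It follows that $d(t)\le C(\Lambda)\eta$ on $J'$.

If $\eta_\Lambda$ is small, this bound is less than $\delta_\Lambda$. Hence $J'=J$, and \eqref{static} holds on $J$ with $\delta=C(\Lambda)\eta$.

Now \eqref{Lp} applies to $w=u$ and bounds an interior H\"older norm of $u,\dots,D^3u$ by $C(\Lambda)\eta$. So the coefficients of the linear equation for $u$ are H\"older continuous. The remaining bounds follow from the Schauder estimates by differentiating the equation.
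\end{proof}

\begin{cor}\label{cor:speed}
Let $\Gamma(t)$, $0<t<T$, be a regular solution with $\kappa(\Gamma(t))\le Mt^{-1/4}$. Then
\[
|\nabla^kL_{\Gamma(t)}|\le c(k)M(1+M)^kt^{-(k+1)/4},\qquad|V|\le CM(1+M)^2t^{-3/4}.
\]
The solution has an initial set $\Gamma_0$, and $d_H(\Gamma(t),\Gamma_0)\le CM(1+M)^2t^{1/4}$. In particular, there is $C_0\ge1$ such that
\begin{equation}\label{disp}
d_H(\Gamma(t),\Gamma_0)\le C_0Mt^{1/4}\qquad\text{if }M\le1 .
\end{equation}
The estimates at time $t$ use the hypothesis only on $(0,t]$.
\end{cor}
\begin{proof}
Let $r=ct^{1/4}/(1+M)$ with $c$ small, and rescale $[t-r^4,t]$ to $[0,1]$. We apply Lemma~\ref{lem:graph} with $\Lambda=2$, $t_0=1$ and $\eta=2Mrt^{-1/4}$, in the coordinates of (G) at any point of $\Gamma(t)$. This gives the pointwise bounds.

By (S1) and the bound for $V$, the normal trajectories $\dot x=V\nu$ exist on all of $(0,T)$ and define diffeomorphisms between the slices. Integrating the bound for $V$ shows that the slices are Cauchy in $d_H$ as $t\to0$, and it gives the remaining estimates.
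\end{proof}

\begin{lemma}\label{lem:compact}
Let $\Gamma_j(t)$ be regular solutions. Suppose that on each compact subinterval of $I$ they are defined for large $j$, with $\kappa(\Gamma_j(t))$ and $\dist(0,\Gamma_j(t))$ bounded uniformly in $j$. Then a subsequence converges to a regular solution $\Gamma(t)$ on $I$, locally smoothly and with multiplicity one. Along this subsequence,
\begin{equation}\label{kconv}
\kappa(x_j,\Gamma_j(t_j))\to\kappa(x,\Gamma(t))\quad\text{if }x_j\in\Gamma_j(t_j)\text{ and }(x_j,t_j)\to(x,t),\ t\in I .
\end{equation}
Furthermore, $t\mapsto\kappa(\Gamma(t))$ is continuous for every regular solution.
\end{lemma}
\begin{proof}
After rescaling, Lemma~\ref{lem:graph} represents the tracks as single graphs in space--time cylinders about each of their points. The size of the cylinders and the bounds for all derivatives are uniform on compact time intervals. Convergence follows from the Arzel\`a--Ascoli theorem.

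For \eqref{kconv}, note that distant points $y$ contribute at most $2/|y-x|$ to the supremum. For points in the same chart, $Q$ is a normalized Taylor remainder of the graph function, so it converges uniformly. For the remaining points the convergence of $Q$ is clear.

Finally, consider one solution and let $t_j\to t$. Then $d_H(\Gamma(t_j),\Gamma(t))\to0$. Let $x_j\in\Gamma(t_j)$ and $x_j'\in\Gamma(t)$ satisfy $|x_j-x_j'|\to0$. We apply \eqref{kconv} to subsequences of the translates $\Gamma(\cdot)-x_j$ and obtain $\kappa(x_j,\Gamma(t_j))-\kappa(x_j',\Gamma(t))\to0$. This proves the continuity.
\end{proof}

\section{Reifenberg flat sets}\label{sec:flat}

Let $\Gamma\subset\R^{m+1}$ be closed and nonempty. We denote by $\vartheta_\Gamma(r)$ the least $\eps\in[0,1]$ such that through every $x\in\Gamma$ there passes a hyperplane $P$ with
\[
\dist(\cdot,P)\le\eps r\ \text{ on }\Gamma\cap\B(x,r),\qquad
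\dist(\cdot,\Gamma)\le\eps r\ \text{ on }P\cap\B(x,r).
\]
For $R\in(0,\infty]$, the set $\Gamma$ is \emph{$(\eps,R)$--flat} if $\vartheta_\Gamma(r)\le\eps$ for all $r\le R$.

Translating the hyperplane for a nearest point, we find that
\begin{equation}\label{flat1}
\vartheta_{\Gamma'}(r)\le3\vartheta_\Gamma(3r)+2d_H(\Gamma,\Gamma')/r
\end{equation}
for any two such sets. For a hypersurface, (G) implies
\begin{equation}\label{flat2}
\vartheta_\Gamma(r)\le\kappa(\Gamma)\,r/c_0 .
\end{equation}

\begin{examples}\label{ex}
(a) We have $\vartheta_\Gamma(r)\to0$ as $r\to0$ for every compact $C^1$--hypersurface. By Proposition~\ref{prop:A}, the same holds for $\Gamma_\rho$ whenever $\rho\in bc^1(\Sigma)$ and $\|\rho\|_\infty<\a$.

(b) Let $f:\R^m\to\R$ be continuous with $|f(y+h)-2f(y)+f(y-h)|\le\delta|h|$. On every ball of radius $r$, such a function is within $C\delta r$ of an affine function. So its graph is $(C\delta,\infty)$--flat. This covers functions with a small Lipschitz constant and functions whose gradient is small in BMO. It also covers small multiples of the nowhere differentiable function $\sum_n2^{-n}\cos(2^ny_1)$.

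(c) Suppose that a compact set is locally the graph of a $W^2_m$ function, where $m\ge2$. By the Sobolev--Poincar\'e inequality, $\vartheta_\Gamma(r)\to0$. For $m=2$ this is the energy class of the Willmore functional, and the energy need not be small.

(d) For every $\eps>0$, a snowflake curve with small angles is $(\eps,R)$--flat and has Hausdorff dimension larger than one, see \cite{Tor97,Her17}. Products with $\R^{m-1}$ give examples in all dimensions.
\end{examples}

The next result is known for compact connected sets \cite{HW07,Her17}. We include a proof for the general case.

\begin{prop}\label{prop:approx}
Let $\Gamma_0$ be $(\eps,R)$--flat with $\eps$ sufficiently small, and let $0<r\le R/100$. Then there is a $(C\eps,R/3)$--flat (URT)--hypersurface $\Sigma_r$ with $d_H(\Sigma_r,\Gamma_0)\le C\eps r$.
\end{prop}
\begin{proof}
By scaling we may take $r=1$. Let $\{x_i\}$ be a maximal subset of $\Gamma_0$ with mutual distances at least $1$. Let $P_i$ be a hyperplane for the ball $\B(x_i,100)$, and let $\ell_i$ be a signed distance function of $P_i$.

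If $|x_i-x_j|\le20$, then $P_j\cap\B(x_j,1)$ lies within $200\eps$ of $P_i$. So there is a unique sign $s_{ij}$ such that $\ell_i-s_{ij}\ell_j$ and its gradient are bounded by $C\eps$ on $\B(x_i,20)$. Uniqueness implies $s_{ij}=s_{il}s_{lj}$ whenever all three signs are defined.

The set $U:=\bigcup_i\B(x_i,2)$ contains the open $1$--neighborhood of $\Gamma_0$. Choose a partition of unity $\{\chi_j\}$ on $U$ such that $\chi_j$ vanishes outside $\B(x_j,3)$ and $|D^k\chi_j|\le c(k)$. Define
\[
F_i:=\sum_js_{ij}\chi_j\ell_j\qquad\text{on }U\cap\B(x_i,6).
\]
Then $F_i=s_{il}F_l$ on overlaps, so the zero sets of the $F_i$ fit together to a relatively closed set $\Sigma\subset U$. Moreover, $|D^k(F_i-\ell_i)|\le c(k)\eps$ for all $k\ge0$.

The domain of $F_i$ contains the slab $\{|\ell_i|<1/2\}\cap\B(x_i,6)$. By the implicit function theorem, $\Sigma$ agrees in $\B(x_i,5)$ with a graph over $P_i$ whose $C^k$ norm is at most $c(k)\eps$. Every point of $\Sigma\cup\Gamma_0$ lies in some $\B(x_i,2)$. Hence $d_H(\Sigma,\Gamma_0)\le C\eps$, and in particular $\Sigma$ is closed in $\R^{m+1}$.

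The graph representation and \eqref{Qgraph} show that $\Sigma$ is (URT), and that $\vartheta_\Sigma(s)\le C\eps$ for $s\le1$. For $1\le s\le R/3$ this bound follows from \eqref{flat1}.
\end{proof}

\section{The surface diffusion and the Willmore flow}\label{sec:main}

We first show that flatness of the initial set improves a small curvature bound. Given $\eps$ and $R$, we write
\[
\eps(t):=\eps+t^{1/4}/R .
\]

\begin{prop}\label{prop:apriori}
There are constants $\eta_1\in(0,1]$ and $C_1\ge1$ with the following property. Let $\Gamma(t)$, $0<t<T$, be a regular solution with an $(\eps,R)$--flat initial set, and assume that $\limsup_{t\to0}t^{1/4}\kappa(\Gamma(t))<\eta_1$. Then
\[
t^{1/4}\kappa(\Gamma(t))\le2C_1\eps(t)\qquad\text{whenever }t<T\text{ and }\eps(t)\le\eta_1/(4C_1).
\]
\end{prop}
\begin{proof}
Let $\eta(t):=\sup_{s\le t}s^{1/4}\kappa(\Gamma(s))$.

\medskip\noindent\textbf{Claim:} If $\eta(t)\le\eta_1$, then $t^{1/4}\kappa(\Gamma(t))\le\eta(t)/2+C_1\eps(t)$.

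\medskip
The proposition follows from the Claim. Indeed, the functions $\eta(\cdot)$ and $\eps(\cdot)$ are nondecreasing, so the Claim gives $\eta(t)\le2C_1\eps(t)$ as long as $\eta(t)\le\eta_1$. In the stated range of times this bound is at most $\eta_1/2$. By Lemma~\ref{lem:compact}, $\eta(\cdot)$ is continuous, so it cannot reach $\eta_1$.

To prove the Claim we rescale to $t=1$ and write $\eta=\eta(1)$. We may assume that $\eps+1/R<\eta$, since otherwise there is nothing to prove. Let $x,y\in\Gamma(1)$ and $r=|y-x|>0$. We estimate $Q(x,y)$ in three cases, separated by a constant $r_1\ge1$ that is chosen in the second case.

\smallskip\noindent\emph{Case 1: $r\ge\min\{4/\eta,R/6\}$.} Then $Q(x,y)\le2/r\le\eta/2+12/R$.

\smallskip\noindent\emph{Case 2: $r_1\le r<\min\{4/\eta,R/6\}$.} By \eqref{disp} and \eqref{flat1}, the set $\Gamma(1)\cap\B(x,2r)$ lies within distance
\[
h:=6\eps r+2C_0\eta
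\]
of a hyperplane through $x$. Let $e$ be its unit normal, with $(e|\nu)\ge0$ for $\nu=\nu_{\Gamma(1)}(x)$.

Put $\lambda=c_0/16$, and let $\tau$ be a unit tangent vector at $x$. By (G), the point $x+\lambda r\tau$ is within $\eta\lambda^2r^2$ of $\Gamma(1)\cap\B(x,2r)$. Hence $|(e|\tau)|\le h/(\lambda r)+\eta\lambda r$. Since $\tau$ is arbitrary, $|e-\nu|\le2h/(\lambda r)+2\eta\lambda r$. Therefore
\[
Q(x,y)\le\frac{2h+2r|e-\nu|}{r^2}\le\frac{6h}{\lambda r^2}+4\lambda\eta
\le\frac{36\eps}{\lambda}+\frac{12C_0\eta}{\lambda r_1^2}+\frac\eta4 .
\]
We fix $r_1$ by $r_1^2=48C_0/\lambda$. Then $Q(x,y)\le\eta/2+C\eps$.

\smallskip\noindent\emph{Case 3: $r\le r_1$.} Let $\Lambda$ be given by Lemma~\ref{lem:lin} for $\theta=1/4$ and $1/\sigma=\max\{r_1+2,2C_0\}$. We take $\eta_1$ small in terms of $\Lambda$. In particular, $R>1/\eta_1\ge4\Lambda$.

Choose coordinates whose origin is a point of $\Gamma_0$ nearest to $x$, and in which $\R^m\times\{0\}$ is a hyperplane for $\Gamma_0$ in $\B(0,4\Lambda)$. The disk $\B^m_1\times\{0\}$ lies within $4\Lambda\eps+C_0\eta$ of $\Gamma(1)$. Also, $\kappa(\Gamma(s))\le(2\Lambda)^{1/4}\eta$ for $s\in[1/(2\Lambda),1]$. So Lemma~\ref{lem:graph} applies with $C(\Lambda)\eta$ in place of $\eta$.

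The graph function $u$ solves \eqref{lin} with $|b_\beta|\le C(\Lambda)\eta\le1/\Lambda$. By \eqref{disp} and the flatness of $\Gamma_0$,
\[
|u(\cdot,s)|\le C_0\eta s^{1/4}+4\Lambda\eps\le(C_0\eta+4\Lambda^{5/4}\eps)\,s^{1/4}
\qquad\text{on }\B^m_\Lambda,\quad s\in[1/\Lambda,1].
\]
Lemma~\ref{lem:lin} gives $|D^2u(\cdot,1)|\le\eta/2+4\Lambda^{5/4}\eps$ on $\B^m_{1/\sigma}$. Both $x$ and $y$ lie on the graph over this ball. By \eqref{Qgraph}, the same bound holds for $Q(x,y)$. This proves the Claim.
\end{proof}

Next we compare two solutions.

\begin{prop}\label{prop:sep}
For every $\gamma\in(0,1)$ there is $\eta_\gamma\in(0,\eta_1]$ with the following property. Let $\Gamma(t)$ and $\tilde\Gamma(t)$ be regular solutions on $(0,T)$ that both satisfy $t^{1/4}\kappa\le\eta_\gamma$. If $d:=d_H(\Gamma_0,\tilde\Gamma_0)<\infty$, then
\begin{equation}\label{holder}
d_H(\Gamma(t),\tilde\Gamma(t))\le C(\gamma)\big(d+d^\gamma t^{(1-\gamma)/4}\big).
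\end{equation}
\end{prop}
\begin{proof}
Write $D(t)$ for the left side of \eqref{holder}, and put $\eta=\eta_\gamma$ and $\theta=(1-\gamma)/4$. Let $\Lambda$ be given by Lemma~\ref{lem:lin} for this $\theta$ and $\sigma=1/4$. Fix $t_*>0$ with $\eta t_*^{1/4}\ge d$. By \eqref{disp},
\begin{equation}\label{crude}
D(t)\le3C_0\eta\max\{t,t_*\}^{1/4}.
\end{equation}
We claim that, if $\eta$ is small in terms of $\Lambda$, then
\begin{equation}\label{contract}
t^{-\theta}D(t)\le\frac12\sup_{t/\Lambda\le s\le t}s^{-\theta}D(s)\qquad\text{for }t\ge\Lambda t_* .
\end{equation}

Rescale to $t=1$ and denote the supremum by $A$. Let $x\in\Gamma(1)$, and use the coordinates of (G) at $x$. By \eqref{crude}, the unit disk lies within $4C_0\eta$ of both $\Gamma(1)$ and $\tilde\Gamma(1)$. So Lemma~\ref{lem:graph} represents both solutions in $Z_{2\Lambda}$ as graphs of functions $u$ and $\tilde u$.

The difference $w=u-\tilde u$ solves \eqref{lin} on $\B^m_\Lambda\times[1/\Lambda,1]$ with $|b_\beta|\le C(\Lambda)\eta\le1/\Lambda$. On this time interval $D(s)\le1$, and the graphs have slope at most $1$. Hence $|w(\cdot,s)|\le2D(s)\le2As^\theta$. Lemma~\ref{lem:lin} yields
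\[
\dist(x,\tilde\Gamma(1))\le|w(0,1)|\le A/2 .
\]
Exchanging the two solutions proves \eqref{contract}.

By \eqref{crude}, the supremum of $s^{-\theta}D(s)$ over $[t_*,t]$ is finite. By \eqref{contract}, it equals the supremum over those $s$ that are at most $\Lambda t_*$. Using \eqref{crude} once more, we get
\[
D(t)\le3C_0\Lambda^{1/4}\,t_*^{\gamma/4}\,t^\theta\qquad\text{for }t\ge t_* .
\]
If $d=0$, we let $t_*\to0$. If $d>0$, we take $t_*=(d/\eta)^4$ and use \eqref{crude} for $t\le t_*$.
\end{proof}

Let $\eta_*:=\eta_{1/2}$ and $\eps_1:=\eta_*/(8C_1)$. We call a regular solution on $(0,T)$ \emph{admissible} if
\[
\limsup_{t\to0}\,t^{1/4}\kappa(\Gamma(t))<\eta_* .
\]
By Proposition~\ref{prop:apriori}, an admissible solution with an $(\eps_1,R)$--flat initial set satisfies
\begin{equation}\label{half}
t^{1/4}\kappa(\Gamma(t))\le\eta_*/2\qquad\text{for }t<\min\{T,(\eps_1R)^4\}.
\end{equation}

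\begin{cor}\label{cor:basic}
\begin{itemize}
\item[(a)] Two admissible solutions with the same initial set agree as long as both exist.
\item[(b)] A regular solution on $(0,T)$ is admissible if, for some $R'>0$, its slices are $(\eps_1,R')$--flat for all small $t$.
\item[(c)] Every (URT)--hypersurface is the initial set of an admissible solution. An admissible solution on $(0,T)$ with $T<\infty$ extends beyond $T$ if $\kappa(\Gamma(t))$ is bounded as $t\to T$.
\end{itemize}
\end{cor}
\begin{proof}
(a) The solutions agree for small $t$ by Proposition~\ref{prop:sep} with $d=0$. If they agree up to a time $s$ at which both exist, the same argument applies to $\Gamma(s+\cdot)$, which is admissible by (S3).

(b) We apply \eqref{half} to $\Gamma(s+\cdot)$ and let $s\to0$.

(c) By Proposition~\ref{prop:A}(a),(b) and \eqref{omega}, the solutions of Theorem~\ref{thm:LSS} are regular and satisfy the hypothesis of (b). So they are admissible. Taking $\rho_0=0$ proves the first assertion.

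Now let $\kappa(\Gamma(t))$ be bounded as $t\to T$. By Corollary~\ref{cor:speed}, so are $V$ and all $\nabla^kL_{\Gamma(t)}$. Hence $\Gamma(t)$ converges in $d_H$, and by (G) the limit is a (URT)--hypersurface $\Sigma$. We apply Proposition~\ref{prop:A}(c) with $\rho=0$, $r=(T-t)^{1/2}$ and $\eta$ a fixed multiple of $r$. It shows that $\Gamma(t)=\Gamma_{\rho(t)}$ over $\Sigma$, where $\rho(t)$ tends to $0$ in $BC^1$ and is bounded in every $BC^k$. By interpolation, $\rho(t)\to0$ in $bc^{1+\alpha}(\Sigma)$.

Theorem~\ref{thm:LSS} now provides a solution starting from $\rho(s)$, for a time that is independent of $s$ near $T$. By (a), it extends the given solution.
\end{proof}

We can now prove the main result. It holds for the surface diffusion flow in $\R^{m+1}$ and for the Willmore flow in $\R^3$.

\begin{theorem}\label{thm:main}
There is $\eps_0=\eps_0(m)>0$ such that the following holds. Let $\Gamma_0\subset\R^{m+1}$ be a closed $(\eps,R)$--flat set with $\eps\le\eps_0$ and $0<R\le\infty$.
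\begin{itemize}
\item[(a)] $\Gamma_0$ is the initial set of exactly one maximal admissible solution $\Gamma(t)$, $0<t<T^+$. We have $T^+\ge(\eps_0R)^4$. If $T^+<\infty$, then $\kappa(\Gamma(t))$ is unbounded as $t\to T^+$.
\item[(b)] For $0<t<(\eps_0R)^4$,
\begin{gather*}
\kappa(\Gamma(t))\le C\eps(t)\,t^{-1/4},\qquad d_H(\Gamma(t),\Gamma_0)\le C\eps(t)\,t^{1/4},\\
|\nabla^kL_{\Gamma(t)}|\le c(k)\eps(t)\,t^{-(k+1)/4}.
\end{gather*}
For these $t$ the slice $\Gamma(t)$ is $(C\eps(t),R/3)$--flat, and $C\eps(t)\le\eps_1$. Every regular solution with initial set $\Gamma_0$ whose slices are $(\eps_1,R')$--flat, for some $R'>0$ and all small $t$, is a restriction of this solution.
\item[(c)] For every $\gamma\in(0,1)$ there is $\eps_\gamma\in(0,\eps_0]$, with $\eps_{1/2}=\eps_0$, such that the solutions for any two $(\eps_\gamma,R)$--flat sets satisfy \eqref{holder} for $t<(\eps_\gamma R)^4$.
\item[(d)] Conversely, let any regular solution satisfy $t^{1/4}\kappa(\Gamma(t))\le\eta\le1$ on $(0,T)$. Then its initial set is $(C\eta,R')$--flat for every $R'<T^{1/4}$. In particular, the solution in {\rm(a)} satisfies
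\[
C^{-1}\limsup_{r\to0}\vartheta_{\Gamma_0}(r)\le\limsup_{t\to0}t^{1/4}\kappa(\Gamma(t))\le C\limsup_{r\to0}\vartheta_{\Gamma_0}(r).
\]
\end{itemize}
\end{theorem}
\begin{proof}
We take $\eps_0\le\eps_1/3$ so small that the hypersurfaces $\Sigma_r$ of Proposition~\ref{prop:approx} are $(\eps_1,R/3)$--flat. By Corollary~\ref{cor:basic}(c) and \eqref{half}, each $\Sigma_r$ is the initial set of an admissible solution $\Gamma_r(t)$ on $(0,(\eps_0R)^4)$. Proposition~\ref{prop:apriori} and \eqref{disp} give
\[
t^{1/4}\kappa(\Gamma_r(t))\le\min\{C\eps(t),\eta_*/2\},\qquad
d_H(\Gamma_r(t),\Gamma_0)\le C\eps r+C\eps(t)\,t^{1/4}.
\]
By Lemma~\ref{lem:compact}, these solutions converge along a sequence $r\to0$ to a regular solution. Both estimates pass to the limit, so the limit is admissible and has the initial set $\Gamma_0$. The rest of (a) follows from Corollary~\ref{cor:basic}(a),(c).

The bounds for $\nabla^kL_{\Gamma(t)}$ follow from Corollary~\ref{cor:speed}. The flatness of $\Gamma(t)$ follows from \eqref{flat2} at scales below $t^{1/4}$, and from \eqref{flat1} at larger scales. Since $\eps(t)\le2\eps_0$, we have $C\eps(t)\le\eps_1$ after decreasing $\eps_0$. The uniqueness in (b) follows from Corollary~\ref{cor:basic}(a),(b).

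Part (c) follows from Proposition~\ref{prop:sep} if we choose $\eps_\gamma$ with $2C\eps_\gamma\le\eta_\gamma$. For $\gamma=1/2$ we use the bound $\eta_*/2$ instead.

For (d), we combine \eqref{flat1}, \eqref{flat2} and \eqref{disp} at the time $t=r^4$:
\[
\vartheta_{\Gamma_0}(r)\le3\vartheta_{\Gamma(r^4)}(3r)+2C_0\eta\le(9/c_0+2C_0)\eta .
\]
This gives the first inequality in the last display of the theorem. The second one follows from (b) by letting $t\to0$ and then $R\to0$.
\end{proof}

\begin{remark}
In general, \eqref{holder} fails for $\gamma=1$, however small $\eps$ is. Consider the surface diffusion flow with $m=1$, and let $\Gamma_0$ be a closed snowflake as in Example~\ref{ex}(d). The lengths $l_r$ of the curves $\Sigma_r$ tend to infinity as $r\to0$, because $\Gamma_0$ is covered by $Cl_r/r$ balls of radius $Cr$.

The outer parallel curve of $\Sigma_r$ at a very small distance $d$ is flat with comparable constants, and it encloses an additional area of at least $dl_r/2$. The flow preserves enclosed area. At a fixed time $t>0$, Theorem~\ref{thm:main}(b) bounds $\kappa$ and the diameter of both solutions, and hence their lengths, independently of $r$. So their Hausdorff distance at that time is at least $c\,dl_r$, with $c>0$ independent of $r$.
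\end{remark}

\subsection{Height functions of class $C^1$}
Theorem~\ref{thm:main} yields the case $\alpha=0$ of Theorem~\ref{thm:LSS}.

\begin{theorem}\label{thm:C1}
Let $\Sigma$ be a (URT)--hypersurface with a tubular neighborhood of radius $\a$, and let $\mathcal V:=\{\rho\in bc^1(\Sigma):\|\rho\|_\infty<\a\}$.
\begin{itemize}
\item[(a)] For every $\rho_0\in\mathcal V$, problem \eqref{height} has a unique maximal solution
\[
\rho\in C([0,T),\mathcal V)\cap C((0,T),BC^2(\Sigma))\cap C^\infty(\Sigma\times(0,T)).
\]
\item[(b)] From any positive time on, $\rho$ is the solution given by Theorem~\ref{thm:LSS}. In particular, it is analytic for $t>0$ if $\Sigma$ is $C^\omega$--uniformly regular.
\item[(c)] These solutions form a continuous semiflow on $\mathcal V$.
\end{itemize}
\end{theorem}
\begin{proof}
We use the modulus of continuity $\omega_\rho$ from the appendix. Constants may depend on $\Sigma$ and $\rho_0$. Let $\tilde\rho_0$ be close to $\rho_0$ in $\mathcal V$, and put
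\[
e(t):=\|\tilde\rho_0-\rho_0\|_{1,\infty}+\omega_{\rho_0}(t^{1/8})+t^{1/8}.
\]
By Proposition~\ref{prop:A}(a) and \eqref{omega}, the set $\Gamma_{\tilde\rho_0}$ is $(Ce(t),t^{1/8})$--flat for small $t$. Let $\tilde\Gamma$ be its admissible solution. Theorem~\ref{thm:main}(b) with $R=t^{1/8}$ gives
\[
\kappa(\tilde\Gamma(t))\le Ce(t)t^{-1/4},\qquad d_H(\tilde\Gamma(t),\Gamma_{\tilde\rho_0})\le Ce(t)t^{1/4}.
\]
We apply Proposition~\ref{prop:A}(c) to $\tilde\rho_0$ with $r=t^{1/4}$. It shows that $\tilde\Gamma(t)=\Gamma_{\tilde\rho(t)}$ on an interval $(0,\tau]$ that is independent of $\tilde\rho_0$, with
\begin{equation}\label{C1cont}
\|\tilde\rho(t)-\tilde\rho_0\|_{1,\infty}\le Ce(t).
\end{equation}
The function $\tilde\rho$ is smooth. On compact subintervals of $(0,\tau]$, both $\tilde\rho$ and $\partial_t\tilde\rho$ are bounded in every $BC^k(\Sigma)$, uniformly in $\tilde\rho_0$. Taking $\tilde\rho_0=\rho_0$ proves local existence.

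Conversely, let $\rho$ be any solution in the class of (a). By Proposition~\ref{prop:A} and \eqref{omega}, the family $\Gamma_{\rho(t)}$ is a regular solution that satisfies the hypothesis of Corollary~\ref{cor:basic}(b). This proves uniqueness. By Corollary~\ref{cor:speed}, $\rho(t)$ is bounded in every $BC^k(\Sigma)$ on compact subintervals of $(0,T)$. So, from any positive time on, it belongs to the class of Theorem~\ref{thm:LSS}. This proves (a) and (b).

Estimate \eqref{C1cont} gives continuity of the semiflow at $t=0$. Now fix $t\in(0,\tau]$, with $\tau$ small, and let $\tilde\rho_0\to\rho_0$. Theorem~\ref{thm:main}(c) implies that $\tilde\rho(t)\to\rho(t)$ uniformly. By interpolation, the convergence holds in $bc^{1+\alpha}(\Sigma)$. So (c) follows from Theorem~\ref{thm:LSS}.
\end{proof}

\subsection{Stability of spheres}
Let $\mathbb S$ be the unit sphere. We recall the known stability result: if $\|\rho_0\|_{3,\infty}$ is small, the solution of \eqref{height} over $\mathbb S$ is global and converges in $C^2$ to a round sphere at an exponential rate. See \cite{EMS98} for the surface diffusion flow, and \cite{Sim01} or \cite[Theorem~5.2]{LSS} for the Willmore flow.

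\begin{theorem}\label{thm:sphere}
There is $\eps_2>0$ such that the following holds for every $R\in(0,1]$. If $\Gamma_0$ is $(\eps_2,R)$--flat and $d_H(\Gamma_0,\mathbb S)\le\eps_2R$, then its admissible solution is global and converges in $C^2$ to a round sphere at an exponential rate.
\end{theorem}
\begin{proof}
Let $R_0=c_0\eps_0/18$ and $\eps_2\le\eps_0/4$. For $R\le r\le R_0$, estimates \eqref{flat1} and \eqref{flat2} give $\vartheta_{\Gamma_0}(r)\le9r/c_0+2\eps_2\le\eps_0$. So both $\Gamma_0$ and $\mathbb S$ are $(\eps_0,R_0)$--flat.

The sphere is stationary. At the time $t_0=(\eps_0R_0)^4/2$, Theorem~\ref{thm:main} therefore gives $d_H(\Gamma(t_0),\mathbb S)\le C\eps_2^{1/2}$. It also bounds $\kappa(\Gamma(t_0))$ and all $\nabla^kL_{\Gamma(t_0)}$ independently of $\eps_2$ and $R$.

We apply Proposition~\ref{prop:A}(c) with $\rho=0$, $r=\eps_2^{1/4}$ and $\eta=Cr$, and then interpolate. This shows that $\Gamma(t_0)$ is a normal graph over $\mathbb S$ whose height function tends to $0$ in $C^3$ as $\eps_2\to0$. The result recalled above completes the proof.
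\end{proof}

In particular, spheres are stable under radial perturbations that are small in the Lipschitz norm. There are also fractal sets that flow to a round sphere.

\section{Lipschitz graphs}\label{sec:lip}

In this section we show that the smallness assumption in Theorem~\ref{thm:main} cannot be removed. We begin with a smooth graph whose evolution breaks down.

\begin{prop}\label{prop:comb}
For each of the two flows there is a smooth periodic function $f:\R\to\R$ such that the maximal admissible solution with the initial set $S:=\{x_{m+1}=f(x_1)\}$ has a finite lifespan.
\end{prop}
\begin{proof}
\emph{Step 1: the initial curve.} Fix $\zeta\in C^\infty(\R,[0,1])$ with $\zeta=0$ on $(-\infty,1/8]$ and $\zeta=1$ on $[1/4,\infty)$. For a large number $l_0$, consider the plane arc of length $l_0$ with the tangent angle
\[
\varphi(s)=\Theta\,\zeta(s)\zeta(l_0-s).
\]
Its horizontal extent is $l_0$ for $\Theta=0$ and at most $1/2$ for $\Theta=\pi/2$. We choose $\Theta\in(0,\pi/2)$ so that the extent is $1$.

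The arc is then the graph of a function $f$ on $[0,1]$ that is constant near the end points. We normalize it by $\int_0^1f=0$, and we extend it to an even function of period $2$. The middle part of the arc is a segment of length $l_0-1/2$ and of horizontal extent at least $1/2$. Hence, with $k=\varphi_s$ denoting the curvature,
\begin{equation}\label{comb}
\int k^2\,ds\le E_0,\qquad\int_0^1f^2\,dx\ge c\,l_0^2,
\end{equation}
where $E_0$ and $c>0$ do not depend on $l_0$.

\smallskip\noindent\emph{Step 2: confinement.} Suppose that the solution is global. By uniqueness it has the symmetries of $S$. So it is a cylinder over an embedded curve $\mathcal C(t)$ in the plane of $(x,z)=(x_1,x_{m+1})$, and $\mathcal C(t)$ is symmetric about the lines $x=0$ and $x=1$. For small $t$ it agrees with the classical periodic solution of \eqref{graph} in one variable, which is smooth up to $t=0$, see \cite{MM12}.

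The normal trajectories define diffeomorphisms $\mathcal C(0)\to\mathcal C(t)$ that commute with the two reflections. The points of $\mathcal C(t)$ on either line are exactly the fixed points of the corresponding reflection. So $\mathcal C(t)$ meets each line in exactly one point, and it does so orthogonally.

Let $l(t)$ be the length of the arc between these two points. We parameterize it by arc length from the line $x=0$. Then
\begin{equation}\label{strip}
\varphi(0)=0,\qquad0\le x(s)=\int_0^s\cos\varphi\le1\quad\text{for }0\le s\le l(t).
\end{equation}
The functions $k$ and $V$ are even about both end points, so no boundary terms appear in the integrations by parts below. We have $l'=-\int kV\,ds$. Norms are taken in $L_2$ of the arc unless otherwise indicated.

\smallskip\noindent\emph{Step 3: the surface diffusion flow.} After a constant rescaling of time, $V=-k_{ss}$. Hence $l'=-\|k_s\|^2$. We claim that $\|k_s\|^2\ge\mu$ whenever $l\ge10$, with an absolute constant $\mu>0$.

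Put $k_0=k(0)$. Integrating $|k(s)-k_0|\le\|k_s\|s^{1/2}$ twice gives
\[
\big|x(s)-k_0^{-1}\sin(k_0s)\big|\le\|k_s\|\,s^{5/2},
\]
where the quotient is read as $s$ if $k_0=0$. If $|k_0|\le1/2$, we take $s=2$. The quotient is then at least $2\sin1>1.6$, so \eqref{strip} gives $\|k_s\|\ge0.6\cdot2^{-5/2}$. If $|k_0|>1/2$, we take $s=3\pi/(2|k_0|)<3\pi$. The quotient is then $-2s/(3\pi)$, so \eqref{strip} gives $\|k_s\|\ge2(3\pi)^{-5/2}$. This proves the claim.

It follows that $l$ reaches the value $10$ at a first time $t_*\le l_0/\mu$. The area $\int z\,dx$ is conserved and equals $0$, and $\int dx=1$. At the time $t_*$ we therefore have $|z(0)|=|\int(z-z(0))\,dx|\le100$. So the moment $\mathcal I:=\frac12\int z^2\,dx$ satisfies $|\mathcal I(t_*)|\le C$. On the other hand,
\[
|\mathcal I'|=\Big|\int zV\,ds\Big|=\Big|\int z_sk_s\,ds\Big|\le l_0^{1/2}\|k_s\|,
\qquad\int_0^{t_*}\|k_s\|^2\,dt\le l_0 .
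\]
Hence $\mathcal I(0)\le C+l_0t_*^{1/2}\le C+\mu^{-1/2}l_0^{3/2}$. For large $l_0$ this contradicts \eqref{comb}.

\smallskip\noindent\emph{Step 4: the Willmore flow.} After a constant rescaling of time, $V=-k_{ss}-k^3/2$ and $\frac{d}{dt}\|k\|^2=-2\|V\|^2$. In particular, $\|k\|^2\le E_0$ at all times. We claim that there are $l_*,\mu>0$, depending only on $E_0$, such that $\|V\|^2\ge\mu$ whenever $l\ge l_*$.

Otherwise there are arcs satisfying \eqref{strip} with $l_j\to\infty$, $\|k_j\|^2\le E_0$ and $\|V_j\|\to0$. On every interval of unit length we have the Gagliardo--Nirenberg inequality
\[
\|k\|_{L_6}^3\le C\|k\|_{L_2}^{5/2}\|k\|_{H^2}^{1/2}.
\]
Together with $k_{ss}=-V-k^3/2$, it bounds $k_j$ in $H^2$ of every such interval. So a subsequence converges locally uniformly to a solution $k\in L_2(0,\infty)$ of $k_{ss}+k^3/2=0$. Every nonzero solution of this equation is periodic, hence $k=0$. But then $x_j(2)\to2$, which contradicts \eqref{strip}. This proves the claim.

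For $l_0>l_*$, it follows that $l$ reaches $l_*$ at a first time $t_*\le E_0/\mu$. Therefore
\[
l_0-l_*\le\int_0^{t_*}\|k\|\,\|V\|\,dt\le E_0\,t_*^{1/2}\le E_0^{3/2}\mu^{-1/2}.
\]
This is false for large $l_0$.
\end{proof}

We will place copies of $S$ at smaller and smaller scales in one Lipschitz graph. To do so, we must specify how a solution attains the smooth part of its initial set.

Let $\Gamma(t)$ be a regular solution with the initial set $\Gamma_0$. We call it \emph{locally admissible} if every point near which $\Gamma_0$ is a smooth hypersurface has a neighborhood $U$ such that
\[
\limsup_{t\to0}\ \sup_{x\in\Gamma(t)\cap U}t^{1/4}\kappa(x,\Gamma(t))<\eta_* .
\]
Admissible solutions have this property. So does every \emph{classical} solution, by which we mean a regular solution that converges to $\Gamma_0$ in $C^2$ near each smooth point of $\Gamma_0$. Nothing is required at the singular points.

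The next lemma shows that, under the scale invariant bound, the singular points cannot disturb the smooth part too quickly. The use of shrinking balls is familiar from pseudolocality arguments for the Ricci flow.

\begin{lemma}\label{lem:local}
Let $M>0$, and let $S$ be a hypersurface with $\kappa(S)<\infty$. There is $N\ge2$ with the following property. Let $\Gamma(t)$, $0<t<1$, be a locally admissible solution with $\kappa(\Gamma(t))\le Mt^{-1/4}$, whose initial set agrees with $S$ in $\B(0,\varrho+1)$. Then
\[
t^{1/4}\kappa(x,\Gamma(t))<\eta_*\qquad\text{for }t\le N^{-4}\text{ and }x\in\Gamma(t)\text{ with }|x|\le\varrho-Nt^{1/4}.
\]
\end{lemma}
\begin{proof}
Suppose that for each $N=j$ the assertion fails for some $\Gamma_j$ and $\varrho_j$. By local admissibility and compactness, the inequality holds for all small $t$. By \eqref{kconv}, there is then a first time $t_j\in(0,j^{-4}]$ at which it fails, say at the point $x_j$. Put
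\[
\hat\Gamma_j(t):=t_j^{-1/4}\big(\Gamma_j(t_jt)-x_j\big).
\]
By Lemma~\ref{lem:compact}, a subsequence converges to a regular solution $\hat\Gamma$ on $(0,\infty)$, and $\kappa(0,\hat\Gamma(1))\ge\eta_*$.

For $t<1$, the choice of $t_j$ gives $t^{1/4}\kappa(x,\hat\Gamma_j(t))<\eta_*$ whenever $|x|\le j(1-t^{1/4})$. Hence $t^{1/4}\kappa(\hat\Gamma(t))\le\eta_*$ for $t<1$.

In $\B(0,j)$, the initial set of $\hat\Gamma_j$ agrees with a translate of $t_j^{-1/4}S$. By Corollary~\ref{cor:speed}, its distance from $0$ is at most $C(M)$. Since $\kappa(t_j^{-1/4}S)\to0$, a further subsequence of these initial sets converges locally to a hyperplane $P$. Corollary~\ref{cor:speed} also gives $d_H(\hat\Gamma(t),P)\le C(M)t^{1/4}$, so $P$ is the initial set of $\hat\Gamma$.

By Proposition~\ref{prop:sep}, $\hat\Gamma(t)=P$ for $t<1$, and by continuity also for $t=1$. This contradicts $\kappa(0,\hat\Gamma(1))\ge\eta_*$.
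\end{proof}

\begin{theorem}\label{thm:ill}
For each of the two flows there is a Lipschitz function $\rho_0:\R^m\to\R$, smooth outside a countable closed set, whose graph $\Gamma_0$ has the following properties.
\begin{itemize}
\item[(a)] No locally admissible solution with the initial set $\Gamma_0$ satisfies
\[
\limsup_{t\to0}\,t^{1/4}\kappa(\Gamma(t))<\infty .
\]
\item[(b)] Either there is no locally admissible solution with the initial set $\Gamma_0$ on any interval $(0,T)$, or there are infinitely many, no two of which agree on an interval $(0,\tau)$. The same alternative holds for classical solutions.
\end{itemize}
There is also a compact Lipschitz hypersurface, smooth except at one point, that has property {\rm(a)}.
\end{theorem}
\begin{proof}
Let $f$ and $S$ be as in Proposition~\ref{prop:comb}. Let $\chi\in C_c^\infty(\B^m_1)$ be equal to $1$ on $\B^m_{1/2}$. With $y_n=2^{-n}e_1$ and $r_n=4^{-n}$, define
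\begin{align*}
h(y)&:=\sum_{n\ge1}r_n\,\chi\big(2^{n+3}(y-y_n)\big)\,f\big((y-y_n|e_1)/r_n\big),\\
\rho_0(y)&:=\sum_{j\in\mathbb Z}4^{-j}h(4^jy-2e_1).
\end{align*}
In each sum the terms have disjoint supports and uniformly bounded gradients. So both functions are Lipschitz. The function $h$ is supported in $\B^m_1$ and smooth outside $0$. The function $\rho_0$ is smooth outside $\{0\}\cup\{2\cdot4^{-j}e_1:j\in\mathbb Z\}$, and $4\Gamma_0=\Gamma_0$. With $p_n=(2e_1+y_n,0)$, the set $r_n^{-1}(\Gamma_0-p_n)$ agrees with $S$ in $\B(0,2^{n-4})$.

(a) Suppose that a locally admissible solution satisfies $\kappa(\Gamma(t))\le Mt^{-1/4}$ on some interval $(0,T)$. The rescaled solutions
\[
r_n^{-1}\big(\Gamma(r_n^4t)-p_n\big),\qquad0<t<T/r_n^4,
\]
are locally admissible and satisfy the same bound. By Lemma~\ref{lem:compact} and Corollary~\ref{cor:speed}, a subsequence converges to a regular solution $\hat\Gamma$ on $(0,\infty)$ with the initial set $S$.

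Lemma~\ref{lem:local} gives $t^{1/4}\kappa(\hat\Gamma(t))\le\eta_*$ for $t\le N^{-4}$. By Proposition~\ref{prop:sep}, $\hat\Gamma$ agrees for small $t$ with the admissible solution for $S$. So $\hat\Gamma$ is a global admissible solution with the initial set $S$. This contradicts Proposition~\ref{prop:comb}.

(b) Let $\Gamma(t)$ be a locally admissible solution, or a classical one. Since $4\Gamma_0=\Gamma_0$, each family $4^{-j}\Gamma(4^{4j}t)$, $j\in\mathbb N$, is a solution of the same kind with the same initial set. Suppose that two of them agree for small $t$. Then $t^{1/4}\kappa(\Gamma(t))$ is a periodic function of $\log t$ for small $t$. By (S3) it is bounded as $t\to0$, which contradicts (a).

For the compact example, take a large smooth convex hypersurface that contains $\B^m_2\times\{0\}$, and replace this disk by the graph of $h$. The proof of (a) applies with $p_n=(y_n,0)$.
\end{proof}

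\begin{rmk}
(a) By \eqref{Qgraph}, Theorem~\ref{thm:ill} applies in particular to height functions over $\Sigma=\R^m$. Equation \eqref{graph} has no smooth solution with $t^{1/4}\|D^2u(t)\|_\infty$ bounded that converges to $\rho_0$ uniformly, and locally in $C^2$ where $\rho_0$ is smooth. By the proof, the same is true for the compactly supported function $h$. So the smallness conditions in \cite{KL12,CHN24} cannot be removed for solutions of this kind.

(b) The hypersurface $S$ is $(\eps_0,R)$--flat for some $R>0$. Its dilations show that the power $R^4$ in Theorem~\ref{thm:main}(a) is optimal.

(c) We do not know which alternative in Theorem~\ref{thm:ill}(b) occurs. We also leave open whether every Lipschitz graph has an evolution by immersed hypersurfaces.
\end{rmk}

\appendix
\section{Normal graphs}

Let $\Sigma$ be a (URT)--hypersurface with a tubular neighborhood of radius $\a$. Fix $0<b<b'<\a$ and $B>0$. We consider $\rho\in bc^1(\Sigma)$ with $\|\rho\|_\infty\le b$ and $\|\rho\|_{1,\infty}\le B$. Constants in this appendix may depend on $\Sigma$, $b$, $b'$ and $B$.

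On the tubular neighborhood $U$ of radius $b'$, the signed distance $d_\Sigma$ and the nearest point projection $\Pi$ have bounded derivatives of all orders. The set $\Gamma_\rho$ is closed, and it is the zero set of $G_\rho:=d_\Sigma-\rho\circ\Pi$. We have
\begin{equation}\label{gradG}
\nabla G_\rho\big(\p+s\nu_\Sigma(\p)\big)=\nu_\Sigma(\p)-(I-sL_\Sigma(\p))^{-1}\nabla_\Sigma\rho(\p).
\end{equation}
So $1\le|\nabla G_\rho|\le C$, and $\nabla G_\rho$ is uniformly continuous. Let
\[
\omega_\rho(r):=\sup\{|\nabla G_\rho(x)-\nabla G_\rho(y)|:x,y\in U,\ |x-y|\le2r\}.
\]
Then
\begin{equation}\label{omega}
\lim_{r\to0}\omega_\rho(r)=0,\qquad\omega_{\tilde\rho}(r)\le\omega_\rho(r)+C\|\tilde\rho-\rho\|_{1,\infty}.
\end{equation}

\begin{prop}\label{prop:A}
There is $\delta>0$ such that the following holds.
\begin{itemize}
\item[(a)] $\vartheta_{\Gamma_\rho}(r)\le2\omega_\rho(r)$ for $r\le\delta$.
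\item[(b)] If $\rho\in BC^2(\Sigma)$, then $\kappa(\Gamma_\rho)\le C(1+\|\rho\|_{2,\infty})$.
\item[(c)] Let $r+\eta+\omega_\rho(r)\le\delta$. Let $\Gamma$ be a hypersurface with $\kappa(\Gamma)\le\eta/r$ and $d:=d_H(\Gamma,\Gamma_\rho)\le\eta r$. Then $\Gamma=\Gamma_{\tilde\rho}$ for a smooth function $\tilde\rho$, and
\[
\|\tilde\rho-\rho\|_\infty\le Cd,\qquad\|\tilde\rho-\rho\|_{1,\infty}\le C(\eta+\omega_\rho(r)).
\]
For $k\ge2$, the norm $\|\tilde\rho\|_{k,\infty}$ is bounded in terms of bounds for $L_\Gamma,\dots,\nabla^{k-2}L_\Gamma$.
\end{itemize}
\end{prop}
\begin{proof}
We write $G=G_\rho$ and $\omega=\omega_\rho(r)$, and we take $\delta<(b'-b)/3$. For $x\in\Gamma_\rho$ and $|y-x|\le2r\le2\delta$,
\begin{equation}\label{taylor}
|G(y)-(\nabla G(x)|y-x)|\le\omega|y-x| .
\end{equation}

(a) We may assume that $\omega\le1/2$. By \eqref{taylor}, the set $\Gamma_\rho\cap\B(x,r)$ lies within $\omega r$ of the tangent plane at $x$. If $y\in\B(x,r)$ lies in that plane, then \eqref{taylor} shows that $G$ has a zero on the perpendicular through $y$, at a distance of at most $2\omega r$.

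(b) In this case $\omega\le C(1+\|\rho\|_{2,\infty})r$ for small $r$. So \eqref{taylor} bounds $Q(x,y)$ for $|y-x|\le\delta$. For the other pairs, $Q(x,y)\le2/\delta$.

(c) We have $\Gamma\subset U$ and $|G|\le Cd$ on $\Gamma$. Let $\p\in\Sigma$ and $x_0=\Psi_\rho(\p)$. On the normal segment through $\p$ we have $G(\p+s\nu_\Sigma(\p))=s-\rho(\p)$. So $\Gamma$ can meet this segment only within distance $Cd$ of $x_0$.

Choose $x\in\Gamma$ with $|x-x_0|\le d$. By (G), in the cylinder of radius $2r$ about $x$, the hypersurface $\Gamma$ is a single graph over $T_x\Gamma$ with slope at most $4\eta$. For a unit vector $\tau\in T_x\Gamma$, the point $x+r\tau$ is within $\eta r$ of $\Gamma$. Hence $|G(x+r\tau)-G(x)|\le C\eta r$, and therefore
\[
|(\nabla G(x_0)|\tau)|\le C\eta+\omega .
\]
So the unit normals of $\Gamma$ in the cylinder differ from $\pm\nabla G(x_0)/|\nabla G(x_0)|$ by at most $C(\eta+\omega)$.

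We have $(\nabla G(x_0)|\nu_\Sigma(\p))=1$ and $|\nabla G|\le C$. If $\delta$ is small, the normal segment therefore crosses $\Gamma$ exactly once, at an angle that is bounded below. Thus $\Gamma=\Gamma_{\tilde\rho}$ with $\|\tilde\rho-\rho\|_\infty\le Cd$. Smoothness and the higher bounds follow from the implicit function theorem.

Finally, $\nabla G_{\tilde\rho}$ at the crossing point is the normal vector of $\Gamma$ whose component along $\nu_\Sigma(\p)$ equals $1$. So it differs from $\nabla G(x_0)$ by at most $C(\eta+\omega)$. The gradient estimate now follows from \eqref{gradG}.
\end{proof}

\begin{remark}
Part (b) shows that $\Gamma_\rho$ has a tubular neighborhood for every $\rho\in BC^2(\Sigma)$ with $\|\rho\|_\infty<\a$. This answers the question raised in \cite[Remark~A.2]{LSS}.
\end{remark}

\end{document}
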